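\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\dd}{\underline{d}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
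\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}

\title[Weight independence of BPS K-theory]{Weight independence of BPS K-theory for symmetric quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quasi-BPS categories of a symmetric quiver with potential depend on a weight. P\u{a}durariu and Toda proved a weight independence theorem for the dimension of their rational topological K-theory. They asked whether it extends to algebraic K-theory, or to the categories themselves.

We answer both questions. For an arbitrary potential, weight independence holds for the algebraic K-groups localized at any prime, and for the integral topological K-groups. It holds for every additive invariant after inverting the total dimension. It fails for the categories: for the quiver with one vertex, $2g+1\geq 3$ loops and zero potential, two quasi-BPS categories of dimension $d$ are equivalent exactly when their weights agree up to sign modulo $d$.

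Along the way, we show that the integral noncommutative motive of a quasi-BPS category of generic weight is a retract of the one obtained from any other noncommutative resolution with the same Brauer class.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
BPS invariants are the integers underlying the generalized Donaldson--Thomas invariants of a Calabi--Yau $3$-fold \cite{JS, KS}. The relevant moduli stacks are locally modelled on symmetric quivers with potential. For these models, Davison--Meinhardt \cite{DM} realized the invariants as Euler characteristics of BPS cohomology, which has since been defined globally \cite{BDIKP}. P\u{a}durariu--Toda \cite{PT} proposed to go one step further and construct a \emph{BPS category}, whose K-theory would be \emph{BPS K-theory}.

For a symmetric quiver $Q=(I,E)$ with potential $W$ and a dimension vector $d\in\mathbb{N}^I$, their candidates are the quasi-BPS categories
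\[
\bS(d;\delta)=\MF(\bM(d;\delta),\Tr W).
\]
Here $\bM(d;\delta)$ is the twisted noncommutative resolution, due to \v{S}penko--Van den Bergh \cite{SV}, of the moduli space $X(d)$ of semisimple representations. These categories involve a parameter which is absent in cohomology, namely a real character $\delta$ of the gauge group. By \cite[Theorem~1.2]{PT}, the rational topological K-theory of $\bS(d;\delta)$ sees $\delta$ only through a set $S^d_\delta$ of partitions of $d$. It recovers the monodromy invariant BPS cohomology when $S^d_\delta=\{d\}$.

Many weights satisfy the last condition. It is therefore not clear, even for a quiver, that the BPS category or BPS K-theory is well defined. In \cite[Subsection~1.9]{PT}, P\u{a}durariu--Toda ask whether their numerical weight independence comes from a statement about algebraic K-theory or about categories. We show that it holds for K-theory, torsion included, and that it fails for categories.

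\subsection{The main results}
Let $\dd=\sum_i d^i$. For $v\in\Z$, let $\bS(d)_v$ be the category of weight $v\tau_d$, where $\tau_d$ is the determinant character divided by $\dd$. We compare two weights in the following situations.

\begin{assum}\label{assum}
The weights $\delta,\delta'$ satisfy one of the following conditions.
\begin{enumerate}
\item[(A)] We have $S^d_\delta=S^d_{\delta'}=\{d\}$. In this case, set $n=\gcd(d^i)_{i\in I}$.
\item[(B)] The number of arrows from $i$ to $j$ is even for $i\neq j$ and odd for $i=j$. Moreover $\delta=v\tau_d$ and $\delta'=w\tau_d$ for integers with $\gcd(v,\dd)=\gcd(w,\dd)$. In this case, set $n=\dd$.
\end{enumerate}
\end{assum}

Case (A) compares any two of the above candidates for the BPS category of an arbitrary symmetric quiver. Case (B) is the setting of the question in \cite{PT}.

\begin{thm}\emph{(Theorem~\ref{thm:K})}\label{intro:K}
Let $(Q,W)$ be a symmetric quiver with potential, and let $\delta,\delta'$ satisfy Assumption~\ref{assum}. For every $j\in\Z$ and every prime $\ell$, there are isomorphisms
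\[
K_j(\bS(d;\delta))\otimes\Z_{(\ell)}\cong K_j(\bS(d;\delta'))\otimes\Z_{(\ell)},\qquad
K^{\tp}_j(\bS(d;\delta))\cong K^{\tp}_j(\bS(d;\delta')).
\]
\end{thm}

No condition is imposed on $W$ or on its critical locus. The next theorem shows that these isomorphisms do not come from equivalences in general.

\begin{thm}\emph{(Theorem~\ref{thm:torelli})}\label{intro:torelli}
Let $Q$ have one vertex and $2g+1\geq 3$ loops, and let $W=0$. Then $\bS(d)_v$ and $\bS(d)_w$ are equivalent if and only if $w\equiv\pm v\pmod d$.
\end{thm}

For example, the three loop quiver has two inequivalent candidates $\bS(5)_1$ and $\bS(5)_2$ for its BPS category in dimension five.

Our results are local. We do not solve the larger problem raised in \cite{PT}, that of constructing BPS categories for compact Calabi--Yau $3$-folds; see \cite{BPT} for a recent discussion. Also, for algebraic K-groups which are not finitely generated, we do not obtain a single isomorphism valid at all primes.

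\subsection{Additive invariants}
Away from the primes dividing $n$, the comparison is induced by an explicit combination of functors. It then applies to every additive invariant, including Hochschild and cyclic homology.

\begin{thm}\emph{(Theorem~\ref{thm:add})}\label{intro:add}
Under Assumption~\ref{assum}, we have $F(\bS(d;\delta))\cong F(\bS(d;\delta'))$ for every additive invariant $F$ with values in a $\Z[1/n]$-linear category.
\end{thm}

Write $\bM(d;\delta)=\Perf(\Lambda_\delta)$ for a finite $\mathcal{O}(X(d))$-algebra $\Lambda_\delta$. The same method gives a minimality property with integer coefficients.

\begin{thm}\emph{(Theorem~\ref{thm:min})}\label{intro:min}
Suppose that $S^d_\delta=\{d\}$ and that $Q$ has a simple representation of dimension $d$. Let $\Gamma$ be a finite $\mathcal{O}(X(d))$-algebra of finite global dimension, Morita equivalent to $\Lambda_\delta$ over the function field. Then $F(\bS(d;\delta))$ is a retract of $F(\MF(\Gamma,\Tr W))$ for every additive invariant $F$.
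\end{thm}

\subsection{Twisted and intersection K-theory}
Over the locus of simple representations, $\bM(d;\delta)$ is a category of twisted sheaves, and changing the weight replaces the Brauer class by a power. For twisted sheaves, the ideas behind our comparison maps are known. Tabuada--Van den Bergh \cite{TV} showed by a nilpotence argument that additive invariants do not see an Azumaya algebra once its rank is inverted. Adams operations multiply the twist of topological K-theory \cite{AS}, and Matsukawa \cite{Ma} uses them to compare powers of a division algebra in algebraic K-theory. The new issue here is to extend such comparisons across the singularities of $X(d)$, and then to an arbitrary potential.

Theorem~\ref{intro:min} is modelled on the geometric extensions of McNamara and Hone--Williamson, see \cite{HW}. These are summands common to the direct images from all resolutions, and they give a version of intersection K-theory. They are constructed using the Krull--Schmidt property, for which we substitute two nilpotence lemmas in the spirit of Rost nilpotence.

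\subsection{Ingredients of the proof}
We embed $\bM(d;\delta)$ and $\bM(d;\delta')$ in the derived category of a single smooth variety $Y$ of framed representations. We then include one category, apply an operator on the K-theory of $Y$, and project to the other category. For Theorem~\ref{intro:add}, the operator is a fractional power of a line bundle. For the primes dividing $n$, it is an Adams operation divided by a symmetrized Bott class.

There are similar maps in the opposite direction, and the main step is to show that the composites are unipotent on the fibers over $X(d)$. Our essential input is the sheaf-theoretic theorem \cite[Theorem~1.5]{PT} for zero potential. It reduces this step to finding one eigenvector for each partition in $S^d_\delta$, and Hall products provide these eigenvectors. The nilpotence lemmas then give invertibility over $X(d)$. The potential enters only afterwards.

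\subsection{Plan of the paper}
Section~\ref{sec:prelim} fixes notation for correspondences and motivic spectra. Section~\ref{sec:review} recalls the results on quasi-BPS categories that we need. In Section~\ref{sec:comp}, we construct the comparison maps and study them on fibers. We prove Theorems~\ref{intro:add} and \ref{intro:min} in Section~\ref{sec:add}, Theorem~\ref{intro:K} in Section~\ref{sec:K}, and Theorem~\ref{intro:torelli} in Section~\ref{sec:loop}. Three lemmas are postponed to Section~\ref{sec:aux}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
All dg-categories are pre-triangulated and are replaced by their idempotent completions. We write $K$, $KH$ and $K^{\tp}$ for non-connective algebraic K-theory, homotopy K-theory and Blanc's topological K-theory \cite{Bl}.

An \emph{additive invariant} is a Morita invariant functor from $\C$-linear dg-categories to an additive category which turns semiorthogonal decompositions into direct sums. Its value on a dg-functor depends only on the class of the functor in the Grothendieck group of functors \cite{Ta}.

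In this section, $A$ is a finitely generated commutative $\C$-algebra and $X=\Spec A$. Points of $X$ are not assumed to be closed.

\subsection{Correspondences}
Let $\Lambda,\Lambda'$ be finite $A$-algebras of finite global dimension. We denote by $\Corr(\Lambda,\Lambda')$ the Grothendieck group of $A$-linear dg-functors $\Perf(\Lambda)\to\Perf(\Lambda')$. Such functors are the dg-modules over $\Lambda^{\mathrm{op}}\otimes^L_A\Lambda'$ with finitely generated total cohomology. Taking cohomology gives
\[
\Corr(\Lambda,\Lambda')=G_0(\Lambda^{\mathrm{op}}\otimes_A\Lambda'),
\]
and composition is the derived tensor product. For $x\in X$ with residue field $\kappa$, set
\[
L_\Lambda(x):=K_0(\Lambda\otimes^L_A\overline{\kappa})=K_0(\Lambda\otimes_A\overline{\kappa}).
\]
This is a free abelian group on which $\Corr(\Lambda,\Lambda)$ acts. Its rank is bounded independently of $x$. The following lemma is proved in Subsection~\ref{subsec:nil1}.

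\begin{lemma}\label{lem:nil1}
Let $N\geq 1$. If $c\in\Corr(\Lambda,\Lambda)[1/N]$ acts nilpotently on $L_\Lambda(x)_\Q$ for all $x\in X$, then $c$ is nilpotent.
\end{lemma}

\subsection{Motivic spectra of dg-categories}\label{subsec:motivic}
We use the motivic stable homotopy category $\SH(X)$, with unit $\one$, and its six operations \cite{CD}. There is a lax monoidal functor $\mathscr{D}\mapsto\KGL_X(\mathscr{D})$ from $A$-linear dg-categories to $\KGL_X$-modules. The sections of $\KGL_X(\mathscr{D})$ on a smooth $X$-scheme $U$ are $KH(\mathscr{D}\otimes_A\Perf(U))$, see \cite[Section~3]{BRTV} and \cite[Section~7]{Mo}. We use the following properties.
\begin{enumerate}
\item[(a)] Exact sequences of dg-categories are sent to cofiber sequences.
\item[(b)] For $\pi\colon Y\to X$ of finite type, $\KGL_X(\Perf(Y))=\pi_*\KGL_Y$ by \cite{Ci}. If $\pi$ is proper, this equals $\KGL_X\otimes\pi_*\one$, and its formation commutes with base change. Base change then also holds for $A$-linear retracts of $\Perf(Y)$.
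\item[(c)] The Betti realization \cite{Ay} commutes with pull-back. It sends $\KGL_X(\mathscr{D})$ to the relative topological K-theory $\K^{\tp}_X(\mathscr{D})$, which is $K^{\tp}(\mathscr{D})$ when $X$ is a point \cite[Proposition~7.7]{Mo}.
\item[(d)] The homotopy K-theory of a connective dg-algebra is unchanged on passing to $H^0$, or to a quotient of $H^0$ by a nilpotent ideal \cite{LT}.
\end{enumerate}
Morphisms in $\SH(X)$ are taken in the homotopy category. A morphism between $\KGL_X$-modules is called \emph{linear} if it commutes there with the action maps.

For $k\geq 1$, the Adams operation $\psi^k$ is an automorphism of the ring spectrum $\KGL[1/k]$, defined over $\Q$; see \cite[Section~5.3]{Ri}, \cite[Section~3]{BH} and \cite[Appendix~B]{EM}. It sends the class of a line bundle to its $k$-th power.

\subsection{Matrix factorizations}\label{subsec:MF}
Let $\Lambda$ be as above and let $f\in A$. Let $\Lambda_f=\Lambda\otimes^L_{\C[t]}\C$ be the Koszul algebra, where $t$ acts on $\Lambda$ by $f$ and on $\C$ by zero. Let $\Coh(\Lambda_f)$ be the category of its dg-modules which are perfect over $\Lambda$. We set
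\[
\MF(\Lambda,f):=\Coh(\Lambda_f)/\Perf(\Lambda_f).
\]
An $A$-linear functor $\Perf(\Lambda)\to\Perf(\Lambda')$ induces a functor $\MF(\Lambda,f)\to\MF(\Lambda',f)$, compatibly with cones and composition. Thus, for any additive invariant $F$, the assignment $\Lambda\mapsto F(\MF(\Lambda,f))$ is functorial for correspondences.

\section{Review of quasi-BPS categories}\label{sec:review}

\subsection{Quivers and weights}
Fix a symmetric quiver $Q$ with Euler form $\chi$, and a dimension vector $d\neq 0$. Let $R$ be the space of representations of dimension $d$, and set
\[
G=\prod_{i\in I}GL(d^i),\qquad \X=R/G,\qquad A=\C[R]^G,\qquad X=X(d)=\Spec A.
\]
For a real character $\delta=\sum_i\delta^i\det_i$ and a dimension vector $e\leq d$, we write $\delta(e)=\sum_i\delta^ie^i$. We always assume that the weights defining our categories satisfy $\delta(d)\in\Z$.

Let $\rho$ be half the sum of the positive roots. Let $V_\delta$ be the sum of the irreducible representations of $G$ whose highest weight $\mu$ satisfies
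\[
\mu+\rho-\delta\in\frac12\sum_{\beta}[0,\beta],
\]
where $\beta$ runs over the weights of $R$. The category $\bM(d;\delta)\subset D^b(\X)$ is generated by $V_\delta\otimes\mathcal{O}_\X$. With $\Lambda_\delta=\End(V_\delta\otimes\mathcal{O}_\X)$, we have
\[
\bM(d;\delta)=\Perf(\Lambda_\delta),\qquad \bS(d;\delta)=\MF(\Lambda_\delta,\Tr W),
\]
see \cite[Subsections~2.5 and 6.5]{PT}. We write $L_\delta(x)$ for $L_{\Lambda_\delta}(x)$.

By \cite[Lemma~8.2]{PT}, the set $S^d_\delta$ consists of the unordered partitions $\bd=(d_a)_{a=1}^s$ of $d$ such that
\begin{equation}\label{eq:S}
\delta(d_a)+\tfrac12\chi(d_a,d-d_a)\in\Z\quad\text{for all }a.
\end{equation}
Let $S^\circ_\delta\subset S^d_\delta$ consist of the partitions for which every $d_a$ is the dimension of a simple representation. Let $X_\bd\subset X$ be the image of the direct sum map from $\prod_aX(d_a)$.

\subsection{Framed representations and topological K-theory}
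Fix an integer $\alpha>\dim R$. Let $Y$ be the moduli space of representations of dimension $d$ equipped with $\alpha$ vectors at each vertex which together generate the representation. It is a smooth irreducible variety with a map $q\colon Y\to\X$, and the induced map $\pi\colon Y\to X$ is projective.

For a cocharacter $\lambda$ of $G$, let $n_\lambda$ be the sum of the positive $\lambda$-weights of $R$ minus the same sum for the Lie algebra $\mathfrak{g}$.

\begin{thm}\emph{(\cite[Lemma~3.1, Propositions~3.7 and 8.3, Theorem~1.5]{PT})}\label{thm:PT}
\begin{enumerate}
\item[(i)] If $\lambda$ fixes a point of $R$, then the $\lambda$-weights of any object of $\bM(d;\delta)$ at that point lie in $\langle\lambda,\delta\rangle+[-n_\lambda/2,n_\lambda/2]$.
\item[(ii)] The functor $\iota_\delta=q^*\colon\bM(d;\delta)\to\Perf(Y)$ is fully faithful, with an $A$-linear right adjoint $r_\delta$.
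\item[(iii)] For $\bd\in S^d_\delta$, there are weights $\delta_a$ with $\delta_a(d_a)\in\Z$ such that the Hall product sends $\boxtimes_a\bM(d_a;\delta_a)$ to $\bM(d;\delta)$.
\item[(iv)] There are integers $\epsilon_\bd$ and an isomorphism
\[
\K^{\tp}_X(\bM(d;\delta))_\Q\cong\bigoplus_{\bd\in S^\circ_\delta}\bigoplus_{j\in\Z}P_\bd[\epsilon_\bd+2j],
\]
where $P_\bd$ is a simple perverse sheaf with support $X_\bd$ and generic rank one.
\end{enumerate}
\end{thm}

Part (iv) is the case $W=0$ of \cite[Theorem~1.5]{PT}, where each side appears together with its shift by one. We use it only for weights as in Assumption~\ref{assum}. By (ii), the algebra $\Lambda_\delta$ is homologically smooth, so it has finite global dimension. By (iv), it is non-zero if there is a simple representation of dimension $d$.

\subsection{Comparison of the weights}
\begin{lemma}\label{lem:weights}
Under Assumption~\ref{assum}, the following hold.
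\begin{enumerate}
\item[(i)] We have $S^d_\delta=S^d_{\delta'}$. For $\bd$ in this set, $\delta(d_a)$ and $\delta'(d_a)$ are integers, and $\chi(d_a,d_b)$ is even for $a\neq b$. If $\bd\in S^\circ_\delta$, a general point of $X_\bd$ is a sum of pairwise non-isomorphic simple representations of dimensions $d_a$.
\item[(ii)] For $k=1$, there is $\gamma\in\Hom(G,\C^*)\otimes\Z[1/n]$ such that
\begin{equation}\label{eq:gamma}
\delta'(d_a)=k\delta(d_a)+\gamma(d_a)\quad\text{for all }\bd\in S^d_\delta\text{ and all }a.
\end{equation}
\item[(iii)] For infinitely many odd primes $k$, there is $\gamma\in\Hom(G,\C^*)$ satisfying \eqref{eq:gamma}.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (B) the Euler form is even, so \eqref{eq:S} says that $\dd/\gcd(v,\dd)$ divides the total dimension of each $d_a$. Every simple representation deforms non-trivially, by adding a scalar to a loop. This gives (i). Since $v$ and $w$ differ by a unit modulo $\dd$, Dirichlet's theorem gives infinitely many primes $k$ with $kv\equiv w\pmod{\dd}$. In (ii) and (iii), take $\gamma=(w-kv)\tau_d$.

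In case (A), part (i) is clear. The values $\gamma(d)$ of integral characters form the group $n\Z$, which gives (ii). For (iii), write
\[
d=nd_0,\qquad c=\chi(d_0,d_0),\qquad v=\delta(d),\qquad \hat v=v+cn(n-1)/2.
\]
Define $w$ and $\hat w$ in the same way from $\delta'$. For $0<a<n$, we have $a(n-a)\equiv a(n-1)\pmod 2$. Hence $(ad_0,(n-a)d_0)$ satisfies \eqref{eq:S} if and only if $n$ divides $a\hat v$. It follows that $\hat v$ is a unit modulo $n$, and so is $\hat w$. There are thus infinitely many odd primes $k$ with $k\hat v\equiv\hat w\pmod n$. As $k-1$ is even, they satisfy $kv\equiv w\pmod n$.
\end{proof}

\section{The comparison maps}\label{sec:comp}

\subsection{Construction}
Fix $(k,\gamma)$ as in Lemma~\ref{lem:weights}(ii) or (iii). Set $N=n$ in the first case and $N=k$ in the second. We put
\[
\K_\delta:=\KGL_X(\bM(d;\delta))[1/N].
\]
This is a retract of $\pi_*\KGL_Y[1/N]$ by Theorem~\ref{thm:PT}(ii).

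Let $V$ be a representation of $G$ whose non-zero weights come in pairs $\pm\beta$. Define
\[
\theta_k(V):=\prod_{\{\pm\beta\}}[k]_{e^\beta},\qquad [k]_t:=\sum_{|a|\leq (k-1)/2}t^a,
\]
where the pairs are counted with multiplicity. This expression is Weyl-invariant, so it lies in $\Rep(G)$. Its rank is a power of $k$. Classes of rank zero in $K_0(Y)$ are nilpotent, so $\theta_k(V)$ is invertible in $K_0(Y)[1/N]$.

For the same reason, the binomial series defines a class $e^\gamma\in K_0(Y)[1/N]$. If $N^a\gamma$ is integral, then $e^\gamma$ is the unique unipotent $N^a$-th root of the corresponding line bundle. Consider the automorphism
\[
\Psi:=e^\gamma\,\frac{\theta_k(\mathfrak{g})}{\theta_k(R)}\cdot\psi^k
\]
of $\pi_*\KGL_Y[1/N]$. The \emph{comparison maps} are
\[
T:=r_{\delta'}\Psi\iota_\delta\colon\K_\delta\to\K_{\delta'},\qquad
T':=r_{\delta}\Psi^{-1}\iota_{\delta'}\colon\K_{\delta'}\to\K_{\delta}.
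\]
They are semilinear with respect to $\psi^k$ and its inverse, respectively. Hence $T'T$ and $TT'$ are linear. All these maps are defined over $\Q$.

By (b) and (d) in Subsection~\ref{subsec:motivic}, the pull-back of $\K_\delta$ to the geometric point over $x\in X$ is $L_\delta(x)\otimes\KGL[1/N]$. In particular, endomorphisms of $\K_\delta$ act on $L_\delta(x)_\Q$. The rest of this section proves the following.

\begin{prop}\label{prop:key}
For every $x\in X$, the maps $T'T$ and $TT'$ act unipotently on $L_\delta(x)_\Q$ and $L_{\delta'}(x)_\Q$, respectively.
\end{prop}

\subsection{A criterion for unipotence}
\begin{lemma}\label{lem:crit}
Let $c$ be a linear endomorphism of $\K_\delta$ defined over a countable subfield of $\C$. Suppose that, for each $\bd\in S^\circ_\delta$, there is an object of $\bM(d;\delta)$ supported over $X_\bd$ whose class in $L_\delta(x)_\Q$ is non-zero and fixed by $c$, for a general closed point $x\in X_\bd$. Then $c$ acts unipotently on $L_\delta(x)_\Q$ for every $x\in X$.
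\end{lemma}

\begin{proof}
The Betti realization of $c$ acts on the complex $\mathcal{F}$ in Theorem~\ref{thm:PT}(iv). At a closed point $x$, we have $\mathcal{H}^0(\mathcal{F})_x=L_\delta(x)_\Q$.

Perverse sheaves have no negative extensions. Moreover, the $P_\bd$ are simple and pairwise non-isomorphic, with endomorphism ring $\Q$. So $c$ is triangular with respect to the shifts, with scalar diagonal entries. Since $c$ is linear, it commutes with the Bott element. The diagonal entry $c_\bd$ at $P_\bd[\epsilon_\bd+2j]$ is therefore independent of $j$. Thus all eigenvalues of $c$ at closed points are among the $c_\bd$.

We show that $c_\bd=1$. Let $i\colon X_\bd\hookrightarrow X$ be the inclusion, let $x\in X_\bd$ be general, and let $\xi$ be the given class. By the support condition, $\xi$ lies in the image of $\mathcal{H}^0(i^!\mathcal{F})_x$. Let $P$ be a simple perverse sheaf whose support strictly contains $X_\bd$. Near $x$, the complex $i^!P$ lies in degrees $>-\dim X_\bd$, and $i^*P$ lies in degrees $<-\dim X_\bd$. Hence $\xi$ has no component in a shift of $P$. Summands whose support does not contain $X_\bd$ vanish near $x$. So $\xi$ lies in the stalk of the unique shift of $P_\bd$ which contributes to $\mathcal{H}^0(\mathcal{F})_x$. Now $c\xi=\xi\neq 0$ gives $c_\bd=1$.

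Finally, let $x$ be an arbitrary point, with residue field $\kappa$. The field $\overline{\kappa}$ is isomorphic to $\C$ over the countable field of definition of $c$. Such an isomorphism identifies the action of $c$ on $L_\delta(x)_\Q$ with its action at a closed point.
\end{proof}

\subsection{Classes of Hall products}
Let $\bd\in S^\circ_\delta$, and let $x\in X_\bd$ be a general closed point. It corresponds to a sum $E_1\oplus\cdots\oplus E_s$ of pairwise non-isomorphic simple representations. Its stabilizer is $H=(\C^*)^s$, and we write $\Rep(H)=\Z[t_1^{\pm1},\ldots,t_s^{\pm1}]$. For $a\neq b$, the number
\[
n_{ab}:=\dim\operatorname{Ext}^1(E_a,E_b)=-\chi(d_a,d_b)
\]
is even. It is the multiplicity of $t_a/t_b$ in $R$ minus its multiplicity in $\mathfrak{g}$. Set
\[
\Delta:=\prod_{a<b}\left(2-\frac{t_a}{t_b}-\frac{t_b}{t_a}\right)^{n_{ab}/2},\qquad
\xi_\delta:=\Delta\cdot\prod_at_a^{\delta(d_a)}.
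\]

By Luna's slice theorem \cite{Lu}, the fiber of $R\to X$ over $x$ retracts $G$-equivariantly onto its closed orbit $G/H$. So, for $Y_x=\pi^{-1}(x)$, the map $Y_x\to BG$ factors through $BH$. We obtain a ring homomorphism
\begin{equation}\label{eq:res}
\Rep(H)\to KH_0(Y_x)_\Q
\end{equation}
commuting with $\psi^k$. The group $K_0(\X)$ is generated by representations of $G$. Hence, for any $\mathcal{E}\in D^b(\X)$, the class of $q^*\mathcal{E}|_{Y_x}$ is the image of $[\mathcal{E}|_{BH}]$. We regard $L_\delta(x)_\Q$ as a subspace of $KH_0(Y_x)_\Q$ through $\iota_\delta$.

\begin{lemma}\label{lem:hall}
The image of $\xi_\delta$ under \eqref{eq:res} is non-zero. It is a rational multiple of the class of an object of $\bM(d;\delta)$ supported over $X_\bd$.
\end{lemma}

\begin{proof}
The framings of $\bigoplus_aE_a$ form a subvariety $\prod_a\mathbb{P}(E_a^{\oplus\alpha})$ of $Y_x$. On this subvariety, the lowest term of $\ch(\xi_\delta)$ is $\pm\prod_{a<b}(h_a-h_b)^{n_{ab}}$, where the $h_a$ are the hyperplane classes. Its degree is at most $\dim R<\alpha$, so it is non-zero.

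Let $\mathcal{E}$ be the Hall product of the generating bundles of the categories $\bM(d_a;\delta_a)$ in Theorem~\ref{thm:PT}(iii). These bundles are non-zero, by \cite[Remark~8.4]{PT}. Thus $\mathcal{E}$ is the direct image of a non-zero vector bundle along the proper map $p$ from the stack of filtrations of type $\bd$ to $\X$. It lies in $\bM(d;\delta)$ and is supported over $X_\bd$.

The filtrations of $\bigoplus_aE_a$ of type $\bd$ correspond to the permutations $\sigma$ with $d_{\sigma(a)}=d_a$. At such a filtration, the relative tangent complex of $p$ is
\[
\bigoplus_{a<b}\mathrm{RHom}(E_{\sigma(a)},E_{\sigma(b)}),
\]
which is concentrated in degree one. So the derived fiber of $p$ is a finite union of spectra of exterior algebras. The point $\sigma$ contributes the class
\[
\prod_{a<b}\left(1-t_{\sigma(a)}/t_{\sigma(b)}\right)^{n_{\sigma(a)\sigma(b)}}.
\]
Since $(1-t)^2=-t(2-t-t^{-1})$, this is a monomial times $\Delta$, with a sign independent of $\sigma$. Each generating bundle has a single central weight, so $H$ acts on the fiber of their product by a single character. Therefore
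\[
[\mathcal{E}|_{BH}]=b\Big(\sum_\sigma t^{\mu_\sigma}\Big)\Delta
\]
for a non-zero integer $b$ and characters $\mu_\sigma$ of $H$.

For a generic cocharacter $\lambda$ of $H$, we have $n_\lambda=\sum_{a<b}n_{ab}|\lambda_a-\lambda_b|$, and the extreme $\lambda$-weights of $\Delta$ are $\pm n_\lambda/2$. Theorem~\ref{thm:PT}(i) then forces $\langle\lambda,\mu_\sigma\rangle=\langle\lambda,\delta\rangle$ for every $\sigma$. Hence $\mu_\sigma=\delta|_H$, and $[\mathcal{E}|_{BH}]$ is a non-zero multiple of $\xi_\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We keep the above notation and compute in $KH_0(Y_x)_\Q$. Restricting weights to $H$ gives
\[
\frac{\theta_k(R)}{\theta_k(\mathfrak{g})}=k^m\prod_{a<b}[k]_{t_a/t_b}^{\,n_{ab}}
\]
for some $m\in\Z$. The numbers $\gamma(d_a)$ are integers by \eqref{eq:gamma}. By uniqueness of unipotent roots, $e^\gamma$ restricts to $\prod_at_a^{\gamma(d_a)}$. We also have
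\[
\psi^k(2-t-t^{-1})=[k]_t^2\,(2-t-t^{-1}).
\]
Together with \eqref{eq:gamma}, these identities give $\Psi(\xi_\delta)=k^{-m}\xi_{\delta'}$.

By Lemma~\ref{lem:hall}, we have $\xi_\delta\in L_\delta(x)_\Q$ and $\xi_{\delta'}\in L_{\delta'}(x)_\Q$. So $T\xi_\delta=k^{-m}\xi_{\delta'}$ and $T'\xi_{\delta'}=k^m\xi_\delta$. Lemma~\ref{lem:crit} now applies to $T'T$ and to $TT'$.
\end{proof}

\section{Additive invariants of quasi-BPS categories}\label{sec:add}

\subsection{Weight independence away from $n$}
\begin{thm}\label{thm:add}
Under Assumption~\ref{assum}, there is an invertible correspondence in $\Corr(\Lambda_\delta,\Lambda_{\delta'})[1/n]$. Consequently,
\[
F(\bS(d;\delta))\cong F(\bS(d;\delta'))
\]
for every potential and every additive invariant $F$ with values in a $\Z[1/n]$-linear category.
\end{thm}

\begin{proof}
Take $k=1$. Then $\Psi^{\pm1}$ is multiplication by $e^{\pm\gamma}$, which is a $\Z[1/n]$-linear combination of line bundles. Hence $T$ and $T'$ are induced by correspondences with coefficients in $\Z[1/n]$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:nil1}, both composites of these correspondences are unipotent. So they are invertible, and the last claim follows from Subsection~\ref{subsec:MF}.
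\end{proof}

\subsection{Other noncommutative resolutions}
\begin{thm}\label{thm:min}
Suppose that $S^d_\delta=\{d\}$ and that $Q$ has a simple representation of dimension $d$. Let $\Gamma$ be a finite $A$-algebra of finite global dimension, Morita equivalent to $\Lambda_\delta$ over $\C(X)$. Then $F(\bS(d;\delta))$ is a retract of $F(\MF(\Gamma,\Tr W))$ for every additive invariant $F$. The two are isomorphic if $\Gamma$ and $\Lambda_\delta$ have the same number of simple modules over each closed point of $X$.
\end{thm}

\begin{proof}
Extend the generic Morita bimodule and its inverse to finitely generated bimodules over $A$. Let $a\in\Corr(\Lambda_\delta,\Gamma)$ and $b\in\Corr(\Gamma,\Lambda_\delta)$ be their classes. They are defined over a countable subfield of $\C$, and $ba$ is the identity over a dense open subset of $X$. The only support to be considered in Lemma~\ref{lem:crit} is $X$ itself. That lemma and Lemma~\ref{lem:nil1}, with $N=1$, show that $ba$ is unipotent. So $(ba)^{-1}b$ is a left inverse of $a$.

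Under the last assumption, the idempotent $1-a(ba)^{-1}b$ acts by zero on $L_\Gamma(x)$ for all closed points $x$. It then does so for all points, as at the end of the proof of Lemma~\ref{lem:crit}. By Lemma~\ref{lem:nil1} it is nilpotent, hence zero.
\end{proof}

\section{Integral K-theory of quasi-BPS categories}\label{sec:K}

In this section, $k$ is an odd prime as in Lemma~\ref{lem:weights}(iii). The maps $T$ and $T'$ are no longer given by functors, so we need a version of Lemma~\ref{lem:nil1} for motivic spectra. It is proved in Subsection~\ref{subsec:nil2}.

\begin{lemma}\label{lem:nil2}
A linear endomorphism of $\K_\delta$ which acts nilpotently on $L_\delta(x)_\Q$ for all $x\in X$ is nilpotent.
\end{lemma}

Together with Proposition~\ref{prop:key}, this shows that $T'T$ and $TT'$ are unipotent. In particular, $T\colon\K_\delta\to\K_{\delta'}$ is an isomorphism.

\subsection{Introducing the potential}
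Let $f=\Tr W\in A$. Let $i\colon X_0\hookrightarrow X$ and $Y_0\subset Y$ be its derived zero loci, and write $\Lambda_{\delta,f}$ for the Koszul algebra of $\Lambda_\delta$.

\begin{prop}\label{prop:MF}
There is a cofiber sequence
\begin{equation}\label{eq:cofib}
i_*i^*\K_\delta\xrightarrow{g_\delta}i_*i^!\K_\delta\longrightarrow\KGL_X(\bS(d;\delta))[1/k].
\end{equation}
It is isomorphic to the sequence for $\delta'$, by an isomorphism which is $kT$ on the first term and $T$ on the second.
\end{prop}

\begin{proof}
Apply $\KGL_X(-)[1/k]$ to the exact sequence
\[
\Perf(\Lambda_{\delta,f})\to\Coh(\Lambda_{\delta,f})\to\bS(d;\delta).
\]
By Theorem~\ref{thm:PT}(ii), its first arrow is a retract of $\Perf(Y_0)\to\Coh(Y_0)$. Proper base change identifies the spectrum of the first category with $i_*i^*\K_\delta=\K_\delta\otimes i_*\one$. Since $Y$ is smooth, d\'evissage identifies the spectrum of the second category with that of the perfect $\Lambda_\delta$-modules supported on $X_0$. By localization, the latter spectrum is $i_*i^!\K_\delta$. This gives \eqref{eq:cofib}.

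By adjunction, $g_\delta$ is determined by its composite with $i_*i^!\K_\delta\to\K_\delta$. This composite is induced by the tensor product of the identity of $\Perf(\Lambda_\delta)$ with the push-forward $\Perf(X_0)\to\Perf(X)$. By lax monoidality, it equals
\[
\K_\delta\otimes i_*\one\xrightarrow{\mathrm{id}\otimes\eta}\K_\delta\otimes\KGL_X\longrightarrow\K_\delta,
\]
where $\eta$ is the class, with supports, of the Koszul complex of $f$.

The class $\eta$ is pulled back along $f\colon X\to\mathbb{A}^1$ from the generator of $K_0(\mathbb{A}^1\text{ on }0)$. By excision, this group is the subgroup of $K_0(\mathbb{P}^1)$ generated by $1-[\mathcal{O}(-1)]$. Hence $\psi^k\eta=k\eta$. Since $T$ is $\psi^k$-semilinear, we get $T\circ g_\delta=g_{\delta'}\circ kT$. Both $T$ and $kT$ are isomorphisms, so they extend to an isomorphism of cofiber sequences.
\end{proof}

\subsection{Proof of the main theorem}
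\begin{thm}\label{thm:K}
Under Assumption~\ref{assum}, there are infinitely many primes $k$ for which the following hold for every potential.
\begin{enumerate}
\item[(i)] The spectra $KH(\bS(d;\delta))[1/k]$ and $KH(\bS(d;\delta'))[1/k]$ are equivalent, and the same holds for $K^{\tp}$.
\item[(ii)] We have $K_j(\bS(d;\delta))[1/k]\cong K_j(\bS(d;\delta'))[1/k]$ for all $j\in\Z$.
\end{enumerate}
In particular, the algebraic K-groups agree after localization at any prime, and the integral topological K-groups are isomorphic.
\end{thm}

\begin{proof}
(i) Push the isomorphism of Proposition~\ref{prop:MF} forward to $\Spec\C$. Then take global sections, or the Betti realization.

(ii) For a dg-category $\mathscr{D}$, let $J_j(\mathscr{D})$ and $C_j(\mathscr{D})$ be the image and the kernel of $K_j(\mathscr{D})\to KH_j(\mathscr{D})$. The fiber of $K\to KH$ vanishes for $\Coh(Y_0)$, and has uniquely divisible homotopy groups for $\Perf(Y_0)$ by \cite{We}. So it has uniquely divisible homotopy groups for $\bS=\bS(d;\delta)$ as well.

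It follows that $C_j(\bS)$ is the quotient of a $\Q$-vector space by a subgroup isomorphic to $KH_{j+1}(\bS)/J_{j+1}(\bS)$. In particular it is divisible, and there is a non-canonical isomorphism
\begin{equation}\label{eq:split}
K_j(\bS)\cong J_j(\bS)\oplus\Big(\frac{KH_{j+1}(\bS)}{J_{j+1}(\bS)}\otimes\Q/\Z\Big)\oplus\big(C_j(\bS)\otimes\Q\big).
\end{equation}
The functor $C_j(-)\otimes\Q$ is an additive invariant. By Theorem~\ref{thm:add}, the last summand is the same for $\delta$ and $\delta'$. It therefore suffices to show that the isomorphism in (i) identifies the subgroups $J_j[1/k]$ for all $j$.

Since $K=KH$ on $\Coh(\Lambda_{\delta,f})$, the group $J_j(\bS)$ is the preimage of $J_{j-1}(\Perf\Lambda_{\delta,f})$ under the boundary map. By Proposition~\ref{prop:MF}, we are reduced to showing that
\begin{equation}\label{eq:J}
T\big(J_*(\Perf\Lambda_{\delta,f})[1/k]\big)=J_*(\Perf\Lambda_{\delta',f})[1/k].
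\end{equation}

We first check that $\psi^k$ and its inverse preserve $J=J_*(\Perf Y_0)[1/k]$. If $f$ vanishes on $Y$, then pull-back along $Y_0\to Y$ shows that $J$ is all of $KH_*(Y_0)[1/k]$. Otherwise $Y_0$ is a classical scheme. The subgroup $J$ is the kernel of a map to a $\Q$-vector space, so the check may be done rationally. The map $K_*(Y_0)_\Q\to KH_*(Y_0)_\Q$ commutes with Adams operations, and its source is the sum of the Adams eigenspaces \cite[Theorem~1.1 and Appendix~B]{EM}. The eigenvalues are powers of $k$, so the image is preserved by $\psi^k$ and its inverse.

The remaining factors of $T$ and $T'$ are $\Z[1/k]$-linear combinations of maps induced by functors. Hence $T$ and $T'$ both preserve the images of algebraic K-theory. The composites $T'T$ and $TT'$ are unipotent, so they restrict to automorphisms of these images. This proves \eqref{eq:J}, and thus (ii).

For the last assertion, given a prime $\ell$, choose $k\neq\ell$. The groups $K^{\tp}_j(\bS(d;\delta))$ are finitely generated, since this holds for the topological K-groups of $\Perf(Y_0)$ and $\Coh(Y_0)$, see \cite[Section~4]{PT}. Finitely generated abelian groups which are isomorphic at every prime are isomorphic.
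\end{proof}

\section{Quivers with one vertex}\label{sec:loop}

Let $Q$ have one vertex and $2g+1\geq 3$ loops, and let $W=0$. We assume $d\geq 2$, the case $d=1$ being trivial. The smooth locus of $X$ is the locus $X^\circ$ of simple representations \cite{LP}. The endomorphism bundle of the universal representation descends to an Azumaya algebra on $X^\circ$, whose Brauer class we denote by $\mathfrak{b}$.

\begin{lemma}\label{lem:br}
The class $\mathfrak{b}$ has order $d$ in $\Br(\C(X))$, and every automorphism of $X$ sends it to $\pm\mathfrak{b}$.
\end{lemma}

The second assertion can also be deduced from the lifting theorems of Kuttler \cite{Ku} and Schwarz \cite{Sc}. We give a direct proof in Subsection~\ref{subsec:br}.

\begin{thm}\label{thm:torelli}
The categories $\bS(d)_v$ and $\bS(d)_w$ are equivalent as $\C$-linear triangulated categories if and only if $w\equiv\pm v\pmod d$. The same holds for $\bM(d;v\tau_d)$ and $\bM(d;w\tau_d)$.
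\end{thm}

\begin{proof}
Tensoring with the determinant changes $v$ to $v+d$. Transposition of matrices, together with $h\mapsto(h^t)^{-1}$ on $G$, gives an automorphism of $\X$ which changes $v$ to $-v$. So the condition is sufficient.

For the converse, let $\mathscr{D}$ be the homotopy category of $\bS(d)_v$ or of $\bM(d;v\tau_d)$. Put $\Lambda=\Lambda_{v\tau_d}$, which is non-zero. The category $\mathscr{D}$ has a classical generator $P$ with graded endomorphism ring $\Lambda[\beta^{\pm1}]$ or $\Lambda$, respectively, where $\deg\beta=2$. The algebra $\Lambda$ is torsion free over the normal domain $A$, and its generic fiber is central simple of class $v\mathfrak{b}$. So its center is $A$. We reconstruct $A$ and $v\mathfrak{b}$ from $\mathscr{D}$.

Let $Z$ be the ring of endomorphisms of the identity functor which commute with the shift. Evaluation on $P$ gives a map $Z\to A$, split by the $A$-linear structure. An element of its kernel acts nilpotently on each object, by induction on the number of cones needed to build the object from $P$. Conversely, an element which acts nilpotently on each object lies in the kernel, as $A$ is reduced. Thus $A=Z/Z_{\mathrm{nil}}$, where $Z_{\mathrm{nil}}$ is the ideal of objectwise nilpotent elements.

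An object is killed by a non-zero element of $A$ if and only if some element of $Z\setminus Z_{\mathrm{nil}}$ acts nilpotently on it. So these objects form an intrinsic thick subcategory. The quotient by it is the central localization $\mathscr{D}\otimes_A\C(X)$. The idempotent completion of this quotient has a unique indecomposable object up to shift. Its endomorphism ring is the division algebra $D_v$ of class $v\mathfrak{b}$, and $Z$ acts on it through the inclusion $A\subset\C(X)$.

Hence an equivalence between the categories of weights $v$ and $w$ induces an automorphism of $A$ and an isomorphism $D_v\cong D_w$ extending it. By Lemma~\ref{lem:br}, we get $w\mathfrak{b}=\pm v\mathfrak{b}$, so $w\equiv\pm v\pmod d$.
\end{proof}

\begin{remark}
The denominators in the correspondence of Theorem~\ref{thm:add} are necessary. At the generic point $x$ of $X$, an integral correspondence maps $L_{v\tau_d}(x)=\Z$ to $L_{w\tau_d}(x)=\Z$ by a multiple of the index of $(w-v)\mathfrak{b}$. So it cannot be invertible unless $v\equiv w\pmod d$. This is why Adams operations are needed in Section~\ref{sec:K}.
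\end{remark}

\section{Some auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:nil1}}\label{subsec:nil1}
The ranks of the groups $L_\Lambda(x)$ are bounded. After taking a power and clearing denominators, we may assume that $c$ is integral and acts by zero on all of them. Let $C$ be a complex of bimodules of class $c$.

Let $\mathscr{M}_j$ be the category of finitely generated $\Lambda^{\mathrm{op}}\otimes_A\Lambda$-modules whose support has dimension at most $j$. For $x\in X$ with residue field $\kappa$, let $B_x$ be the quotient of $\Lambda\otimes_A\kappa$ by its radical. It is a separable $\kappa$-algebra. Localization and d\'evissage give an exact sequence
\[
G_0(\mathscr{M}_{j-1})\to G_0(\mathscr{M}_j)\to\bigoplus_{\dim\overline{\{x\}}=j}K_0(B_x^{\mathrm{op}}\otimes_\kappa B_x)\to 0,
\]
on which $C\otimes^L_\Lambda-$ acts. On the summand at $x$, it acts by tensor product over $B_x$ with
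\[
c_x:=[C\otimes^L_\Lambda B_x]\in K_0(B_x^{\mathrm{op}}\otimes_\kappa B_x).
\]
This group injects into the corresponding group over $\overline{\kappa}$. There, the coefficients of $c_x$ in the basis of simple bimodules are the numbers $\chi(P\otimes^L_\Lambda C\otimes^L_\Lambda S)$, computed on the derived geometric fiber, for $P$ indecomposable projective and $S$ simple. These are the matrix entries of $c$ on $L_\Lambda(x)$, so $c_x=0$.

Thus multiplication by $c$ sends the image of $G_0(\mathscr{M}_j)$ in $\Corr(\Lambda,\Lambda)$ into the image of $G_0(\mathscr{M}_{j-1})$. Therefore $c^{\dim X+1}=0$. \qed

\subsection{Proof of Lemma~\ref{lem:nil2}}\label{subsec:nil2}
After taking a power, we may assume that the endomorphism $c$ acts by zero on all $L_\delta(x)_\Q$. We use repeatedly that a linear map out of a free module $\KGL[1/k]\otimes D$ is determined by its restriction to $D$.

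We first show that $x^*c=0$ for every point $x\colon\Spec\kappa\to X$. By (b) and (d) in Subsection~\ref{subsec:motivic}, we have $x^*\K_\delta=\KGL_\kappa(\Perf B_x)[1/k]$, with $B_x$ as in Subsection~\ref{subsec:nil1}. Let $p\colon P\to\Spec\kappa$ be the disjoint union of the Severi--Brauer varieties of the simple factors of $B_x$, taken over their centers. Then $\Perf(B_x)$ is a retract of $\Perf(P)$. So $x^*c$ extends by zero to a linear endomorphism $\tilde c$ of $\KGL[1/k]\otimes p_*\one$.

The object $p_*\one$ is dual to $\Sigma^\infty_+P$, and $\KGL$ is oriented. Hence
\[
\Hom(p_*\one,\KGL[1/k]\otimes p_*\one)\cong K_0(P\times P)[1/k],
\]
compatibly with field extensions. This group is torsion free by Quillen's computation \cite[Section~8]{Qu}. By transfer, it injects into the corresponding group over $\overline{\kappa}$. Over $\overline{\kappa}$, the variety $P$ is a disjoint union of projective spaces, so our module is a finite sum of copies of $\KGL[1/k]$. There $\tilde c$ vanishes, because it is linear and acts by zero on $\pi_0$. Thus $x^*c=0$.

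Next, $\K_\delta$ is a retract of $\KGL_X[1/k]\otimes\pi_*\one$, and $\pi_*\one$ is compact since $\pi$ is proper. By continuity of $\SH$ \cite[Sections~4.2 and 4.3]{CD}, the vanishing of $x^*c$ implies that $c$ vanishes on a dense open subset of $\overline{\{x\}}$. So $X$ has a finite stratification such that $c$ vanishes on each stratum.

Finally, suppose that endomorphisms $c_1$ and $c_2$ of a motivic spectrum $\mathcal{F}$ vanish on an open subset and on its closed complement $i\colon Z\hookrightarrow X$, respectively. By localization, $c_1$ factors through $\mathcal{F}\to i_*i^*\mathcal{F}$. This last map vanishes after precomposition with $c_2$, so $c_1c_2=0$. Induction on the number of strata shows that $c$ is nilpotent. \qed

\subsection{Proof of Lemma~\ref{lem:br}}\label{subsec:br}
The representations with a subrepresentation of dimension $a$ have codimension at least $2ga(d-a)$ in $R$. So the simple locus $R^\circ$ is $2$-connected, and it is $6$-connected if $d\geq 3$. It is the homotopy fiber of both maps
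\[
X^\circ\to BPGL(d),\qquad \X^\circ:=R^\circ/GL(d)\to BGL(d).
\]
It follows that $H^2(X^\circ,\Q/\Z)=\Z/d$, generated by the obstruction class of the $PGL(d)$-bundle. We also have $\mathrm{Pic}(X^\circ)=0$. Hence $\Br(X^\circ)$ is cyclic of order $d$, generated by $\mathfrak{b}$. It injects into $\Br(\C(X))$ because $X^\circ$ is smooth.

An automorphism $\sigma$ of $X$ preserves the smooth locus $X^\circ$. So $\sigma^*\mathfrak{b}=m\mathfrak{b}$ for an integer $m$ prime to $d$. We must show that $m\equiv\pm1\pmod d$, and we may assume $d\geq 3$.

For a vector bundle $E$ of rank $d$, write
\[
\ch(E)=e^{c_1(E)/d}\left(d+\frac{p_2(E)}{2}+\frac{p_3(E)}{6}+\cdots\right).
\]
The classes $p_j(E)$ depend only on the projective bundle of $E$. Let $V$ be the universal bundle on $\X^\circ$. By the connectivity statement, $H^{2j}(X^\circ,\Q)$ is a line spanned by $p_j(V)$ for $j=2,3$. The map $\sigma^*$ preserves the integral lattice in this line, so it acts by a sign $\varepsilon_j$.

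The Azumaya algebra $\sigma^*\mathcal{E}nd(V)$ has class $m\mathfrak{b}$. It is therefore $\mathcal{E}nd(E)$ for a bundle $E$ on $\X^\circ$ of rank $d$ and central weight $m$. The group $\mathrm{Pic}(\X^\circ)$ is generated by $\det V$, so
\[
c_1(E)=mc_1(V),\qquad p_2(E)=\varepsilon_2p_2(V),\qquad p_3(E)=\varepsilon_3p_3(V).
\]

Since $R^\circ$ is $6$-connected, there is a continuous map $\mathbb{P}^3\to\X^\circ$ pulling $V$ back to $\mathcal{O}(1)\oplus\mathcal{O}^{\oplus(d-1)}$. Write the Chern character of the pull-back of $E$ as $\sum_js_jh^j/j!$, where $h$ is the hyperplane class. The topological K-group of $\mathbb{P}^3$ is spanned by line bundles. So the $s_j$ are integers, and $s_2\equiv s_1=m\pmod 2$. Expanding the formula for $\ch(E)$ gives
\[
s_2=\frac{m^2}{d}+\varepsilon_2\Big(1-\frac1d\Big),\qquad
s_3=\frac{m^3}{d^2}+\frac{3m\varepsilon_2}{d}\Big(1-\frac1d\Big)+\varepsilon_3\Big(1-\frac3d+\frac{2}{d^2}\Big).
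\]
The first equation shows that $m^2\equiv\varepsilon_2\pmod d$. Eliminating $\varepsilon_2$ from the second gives
\[
\frac{2(m^3-\varepsilon_3)}{d}=3(ms_2-\varepsilon_3)+d(\varepsilon_3-s_3).
\]
The right hand side is an integer. It is even when $d$ is even, because $m$ and $s_2$ are then odd. In both cases $m^3\equiv\varepsilon_3\pmod d$. Hence $m\equiv\varepsilon_2\varepsilon_3\pmod d$. \qed

\end{document}
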